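# A Square-Root-Logarithmic Lower Bound for Locally Optimal Cuts on Trees

Claude

*Autonomous unpublished manuscript*

**Abstract.** A cut is locally optimal if at least half of the edges at every vertex are cut. On $n$-vertex trees, the randomized distributed complexity of finding one has only been known to lie between $\Omega(\log\log n)$ and $O(\log n)$ rounds. We prove that $\Omega(\min\{\log\Delta,\sqrt{\log n}\})$ rounds are necessary on trees of maximum degree $\Delta$, even with shared randomness. The randomized complexity on trees is therefore $\log^{\Theta(1)}n$. The bound follows from an estimate at a single vertex: for $t\le c\log d$ and large $d$, every $t$-round algorithm on the $d$-regular tree violates local optimality at a given vertex with probability at least $2^{-O(t+1)}$. The proof splits the sum of the neighboring colors into a predictable part, Gaussian noise and a reaction term, and shows that the reaction is too weak to cancel the noise.

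## 1 Introduction

Local search is a standard way to find equilibria of discrete optimization problems. Its simplest instance is the locally optimal cut, also called an unfriendly partition. The vertices of a graph receive two colors, and no vertex may share its color with more than half of its neighbors. Sequentially, one recolors unhappy vertices until none remains. In a distributed network each recoloring can upset other vertices, and the time needed to reach an equilibrium is much less well understood.

The problem has been studied in Linial's LOCAL model [1]. Balliu, Hirvonen, Lenzen, Olivetti and Suomela [2] proved lower bounds of $\Omega(\log n)$ deterministic and $\Omega(\log\log n)$ randomized rounds on regular trees, by a reduction from sinkless orientation [3]. Balliu et al. [4] gave a randomized $O(\Delta^2\log^6n)$-round algorithm for general graphs, and a lower bound of $\Omega(\min\{\Delta,\sqrt n\})$. Their hard instances are chains of complete bipartite graphs, in which vertices with identical neighborhoods are forced to agree.

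Trees are much easier than those instances. Bonamy et al. [5] compute in $O(\log n)$ rounds a maximal independent set of a tree whose removal leaves components of size at most two. This set defines a locally optimal cut, because each vertex outside it has at least one cut edge and at most one uncut edge. To our knowledge, the best randomized lower bound on trees has remained $\Omega(\log\log n)$, even with unrestricted degrees. This leaves room for an exponential speedup through randomness, as happens for sinkless orientation.

In this paper, we show that there is no such speedup. Locally optimal cuts on trees require $\Omega(\sqrt{\log n})$ randomized rounds.

Randomized lower bounds of this size are known for covering and matching problems. Kuhn, Moscibroda and Wattenhofer [6] obtained $\Omega(\sqrt{\log n/\log\log n})$ by indistinguishability. Khoury and Schild [7] proved $\Omega(\min\{\log\Delta,\sqrt{\log n}\})$ for maximal matching on trees, and their self-reduction method was developed further in [8]. They show that a vertex remains unmatched after $t$ rounds with probability $2^{-O(t)}$. We follow their strategy of bounding a single-vertex failure probability. Their proof rests on the fact that a vertex accepts at most one edge. A cut constrains only the sign of a long sum, so we need a different argument.

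Our argument is related to marginal stability in spin glasses. In the physics of these systems, the fraction of spins with local field at most $\mu$ in a locally optimal state is expected to be of order $\mu^2$ [9, 10]. Behrens et al. [11] conjectured that states in which all spins have a positive margin are hard to find. Huang and Sellke [12] proved this for low-degree algorithms in the Sherrington–Kirkpatrick model. Here no margin is required, and local algorithms can make the failure probability arbitrarily small, as follows from [13]. We bound how fast it can decrease.

The paper is organized as follows. Section 2 defines the model and the quantities we track. Section 3 states the results and outlines the argument. Section 4 discusses an extension and what remains open. Complete proofs are in Appendices A and B.

## 2 Preliminaries and Proposed Approach

### 2.1 Preliminaries

In the LOCAL model, vertices have distinct identifiers in $\{1,\dots,n\}$ and number their incident edges by ports. They know $n$ and the degree bound $\Delta$, and may use private and shared random bits. In each round they exchange arbitrary messages with their neighbors. After $T$ rounds, the output of a vertex is thus a function of its radius-$T$ view and the shared bits.

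We first work on the infinite $d$-regular tree, with a root $o$ and independent uniform labels in $[0,1]$ on the vertices. Let $B_k(u)$ be the ball of radius $k$ around $u$. A *$k$-round process* is a family $f=(f_u)$ obtained by applying one bounded measurable function to the labels on $B_k(u)$, for each $u$. The function must be invariant under automorphisms of the rooted ball. A *$t$-round cut* is a $t$-round process $x$ with values in $\{-1,1\}$.

We also write $f$ for $f_o$, and put $\langle f,g\rangle=\mathbb E[f_og_o]$ and $\|f\|^2=\langle f,f\rangle$. The normalized adjacency operator is
$$(Wf)_u=d^{-1/2}\sum_{w\sim u}f_w .$$
It is self-adjoint, since an automorphism exchanges the two ends of any edge. The *field* of a cut $x$ is $h=-Wx$. The root has exactly $d/2-\sqrt d\,xh/2$ neighbors of its own color, so it is unhappy if and only if $xh<0$.

We write $a\lesssim b$ when $a\le Cb$ for an absolute constant $C$. The standard normal distribution function is $\Phi$, and $\operatorname{sign}(0)=1$.

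### 2.2 Revealing the field level by level

Let $\mathcal F_k$ be generated by the labels on $B_k(o)$, and let $\mathcal F_{-1}$ be trivial. For a $t$-round cut $x$, define
$$h_k=\mathbb E[h\mid\mathcal F_k],\qquad v_k=\mathbb E\operatorname{Var}(x\mid\mathcal F_k),\qquad \pi_k=\min_{s=\pm1}\mathbb P(x=s\mid\mathcal F_k),\qquad J_k=\mathbb E\,\pi_k^{9/10}.$$
Thus $\pi_k$ is the conditional error probability of the best guess of $x$ after $k$ rounds. We have
$$v_{-1}\ge v_0\ge\dots\ge v_t=0,\qquad 2\,\mathbb E\pi_k\le v_k\le4\,\mathbb E\pi_k. \tag{1}$$

Revealing $k$ levels around the root reveals only $k-1$ complete levels around each neighbor. The unrevealed labels therefore add noise of variance about $v_{k-1}$ to the field, while the variance left in the root's color is $v_k$. We compare these two quantities. The difficulty is that the neighbors can see one another through the root and coordinate their colors. We call this contribution the *reaction*, and control it through $J_{k+1}$.

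**Remark 1.** Splitting a field into Gaussian noise and an Onsager reaction is familiar from the analysis of specific message-passing algorithms [14, 15]. We need a quantitative version for every local algorithm, with no regularity assumption. It is derived in Appendix A.

## 3 Main results

We begin with the failure probability at one vertex of the regular tree, and then pass to finite trees.

**Theorem 1 (Failure probability at a vertex).** *There is an absolute integer constant $A\ge16$ with the following property. Let $t\ge0$, $\theta=A^{-(t+2)}$ and $d\ge\theta^{-9}$. Then every $t$-round cut of the $d$-regular tree satisfies*
$$\mathbb P\big(xh<-\sqrt\theta\big)>\theta^2 .$$

**Remark 2.** The same bound holds for the expected fraction of unhappy vertices when the rule is run on any $d$-regular graph of girth greater than $2t+3$. The obstruction is thus present at typical vertices of all such graphs.

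The main tool is the following decomposition. It does not assume that the cut is close to locally optimal.

**Proposition 1 (Noise and reaction).** *Let $x$ be a $t$-round cut and let $k\ge0$. On an extension of the probability space,*
$$h=h_k+N_k+r_k,$$
*where $N_k\sim\mathcal N(0,v_{k-1})$ is independent of $\mathcal F_k$, and for all $\mu>0$,*
$$\mathbb P(|r_k|\ge\mu)\lesssim\frac{J_{k+1}^2}{\mu^2}+\frac{(t+2)d^{-1/4}}{\mu}.$$

*Proof sketch of Theorem 1.* The details are in Appendix B. Suppose the conclusion fails, and ignore errors of order $\theta$. We show that $v_k\ge v_{k-1}/A$ for all $k\le t$, which contradicts $v_t=0$.

First we control the reaction. If few vertices have a small field, then the uncertain vertices mostly lie in a small predictable set, so $J_k$ is small. Conversely, if the $J_k$ are small, then the noise makes vertices with a small field uncertain, so there are few such vertices. Each implication improves the constant supplied by the other. Together they give
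$$\mathbb P(|h|\le\mu)\lesssim\mu^2,\qquad J_k\lesssim v_k^{7/10}v_{k-1}^{3/10}.$$

Next, let $k$ be the first level with $v_k<v_{k-1}/A$, and put $v=v_{k-1}$. The case $k=0$ is excluded directly. At level $k-1$ the color is still uncertain with probability of order $v$, and the noise has variance at most $Av$. This forces $\mathbb P(|h|\le3\sqrt v)\gtrsim A^{-1/2}v$. At level $k$ the color is almost decided, although noise of variance $v$ remains. This forces $\mathbb P(|h|\le3\sqrt v)\lesssim A^{-9/10}v$. The two bounds are incompatible for large $A$. $\square$

The next theorem transfers the estimate to finite trees and amplifies the failure probability.

**Theorem 2 (Failure on finite trees).** *Let $T\ge0$, $\theta=A^{-(T+3)}$, $d\ge\theta^{-9}$ and $n\ge d^{10(T+3)}$. For every $T$-round randomized LOCAL algorithm that outputs a two-coloring, there is an $n$-vertex tree of maximum degree $d$, with identifiers and ports, on which the following holds. With probability at least $1-\exp(-n^{1/3})$, some vertex has more than $d/2+\sqrt{\theta d}/2$ neighbors of its own color.*

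**Corollary 1 (Locally optimal cuts).** *Finding a locally optimal cut on $n$-vertex trees of maximum degree at most $\Delta$, with success probability greater than $\exp(-n^{1/3})$, requires at least*
$$c\min\{\log\Delta,\sqrt{\log n}\}-4$$
*rounds, where $c>0$ is absolute. Together with [5], this shows that the randomized complexity on trees is $\log^{\Theta(1)}n$.*

In particular, an algorithm running in $f(\Delta)+\operatorname{poly}(\log\log n)$ rounds must have $f(\Delta)=\Omega(\log\Delta)$, even if it only works on trees. The bound also survives a relaxation of the constraint.

**Corollary 2 (Defective colorings).** *Let $0<\kappa<1$. Suppose that an algorithm two-colors $n$-vertex trees of maximum degree $\Delta\ge2$ so that, with probability greater than $\exp(-n^{1/3})$, every vertex has at most $\Delta/2+\kappa\sqrt\Delta$ neighbors of its own color. Then it uses at least $c\min\{\log(1/\kappa),\log\Delta,\log_\Delta n\}-4$ rounds.*

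## 4 Discussion and Generalizations

We have shown that, during the first $c\log d$ rounds on the $d$-regular tree, the failure probability of a local algorithm cannot decay faster than exponentially. This reduces the gap between the randomized bounds on trees from exponential to quadratic.

The sign in $h=-Wx$ is used only to show that the two colors are nearly balanced. Hence Theorem 1 also holds with $h=Wx$, provided that $\mathbb Ex=0$. This gives the same failure bound for friendly bisections, in which each vertex must agree with at least half of its neighbors.

Several questions remain. We do not determine where between $\sqrt{\log n}$ and $\log n$ the complexity on trees lies, or whether some algorithm attains the exponential rate in Theorem 1. Our bound also needs growing degrees. It does not answer the question in [4] of whether graphs of constant degree admit a randomized $\operatorname{poly}(\log\log n)$-round algorithm.

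## Appendix A. Detailed Derivation of the Decomposition

For a process $f$, let $(P_kf)_u$ be the conditional expectation of $f_u$ given the labels on $B_k(u)$, and let $P_{-1}f=\mathbb Ef$. These are again processes. For $j,k\ge0$, put
$$D_j=P_j-P_{j-1},\qquad L_jf=(I-P_j)WD_jf,\qquad \Lambda_kf=\sum_{j\ge k}L_jf.$$
The $D_j$ are mutually orthogonal projections. All sums are finite, because all our processes have finite radius.

**Lemma A.1 (One branch).** *If $g=D_jg$ and $w\sim o$, then $\mathbb E\big[\mathbb E[g_w\mid\mathcal F_j]^2\big]\le\|g\|^2/d$.*

*Proof.* For $j=0$ the conditional expectation vanishes. Let $j\ge1$. For $u\sim w$, let $g^u$ be the conditional expectation of $g_w$ given the labels on $B_j(u)$. It depends only on the labels on $B_j(w)\cap B_j(u)$. This set consists of $B_{j-1}(w)$ and the vertices at distance $j$ from $w$ that are reached through $u$.

Given the labels on $B_{j-1}(w)$, the $d$ variables $g^u$ are therefore independent and centered. Hence they are orthogonal. Since $\mathbb E[g_wg^u]=\mathbb E(g^u)^2$, Bessel's inequality gives $\sum_u\mathbb E(g^u)^2\le\|g\|^2$. The $d$ terms are equal by symmetry. $\square$

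**Lemma A.2 (Interaction between levels).** *For processes $f$ and $g$:*

1. *$\langle D_if,WD_jg\rangle=0$ if $|i-j|\ge2$;*
2. *$|\langle D_jf,WD_jg\rangle|\le d^{-1/2}\|D_jf\|\,\|D_jg\|$;*
3. *$\langle D_{j+1}f,WD_jg\rangle=\langle D_{j+1}f,L_jg\rangle=\langle f,L_jg\rangle$, and $\|L_jg\|\le\|D_jg\|$;*
4. *$\operatorname{Var}(Wg)\le9\operatorname{Var}(g)$.*

*Proof.* The process $WD_jg$ is a $(j+1)$-round process. With self-adjointness, this gives part 1. It also gives $L_jg=D_{j+1}WD_jg$, and hence the identities in part 3.

The sets $B_j(w)\setminus B_j(o)$, for $w\sim o$, are disjoint. So the variables $(D_jg)_w$ are independent given $\mathcal F_j$, and
$$\|L_jg\|^2=\frac1d\sum_{w\sim o}\mathbb E\operatorname{Var}\big((D_jg)_w\mid\mathcal F_j\big)\le\|D_jg\|^2 .$$

For part 2, fix $w\sim o$, so that $\langle D_jf,WD_jg\rangle=\sqrt d\,\mathbb E[(D_jf)_o(D_jg)_w]$. The two factors are independent given the labels on $B_j(o)\cap B_j(w)$. Replace each by its conditional expectation given these labels, and apply Cauchy–Schwarz and Lemma A.1.

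Summing parts 1–3 over the levels gives $|\langle f,Wg\rangle|\le3\|f\|\,\|g\|$ for centered $f$ and $g$. This proves part 4. $\square$

Part 4 is a weak form of a known spectral bound for factors of i.i.d. [16].

We next use the $L^1$ Berry–Esseen theorem [17]. If $X_1,\dots,X_d$ are independent and centered, with total variance $V>0$, then the Wasserstein distance $\mathcal W_1$ satisfies
$$\mathcal W_1\Big(\sum_iX_i,\ \mathcal N(0,V)\Big)\le\frac1V\sum_i\mathbb E|X_i|^3\le\max_i\|X_i\|_\infty. \tag{A.1}$$
The final bound also holds when $V=0$.

**Lemma A.3 (Gaussian approximation).** *Let $f$ be an $s$-round process with $|f|\le1$, and let $k\ge0$. On an extension of the probability space there is $N\sim\mathcal N(0,\|f-P_{k-1}f\|^2)$, independent of $\mathcal F_k$, with*
$$\mathbb E|\Lambda_kf-N|\lesssim(s+1)d^{-1/4}.$$

*Proof.* Fix $j$ with $k\le j\le s$, and put $g=D_jf$ and $\delta_j=\|g\|^2$. Then $|g|\le2$. Given $\mathcal F_j$, the variable $L_jf$ is a sum of independent centered terms bounded by $4/\sqrt d$. Its conditional variance is
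$$V=\frac1d\sum_{w\sim o}\Big(\mathbb E[g_w^2\mid\mathcal F_j]-\mathbb E[g_w\mid\mathcal F_j]^2\Big).$$

Write $g^2=\psi+D_j(g^2)$, where $\psi=P_{j-1}(g^2)$. Each $\psi_w$ with $w\sim o$ is $\mathcal F_j$-measurable. Lemma A.1, applied to $D_j(g^2)$ and to $g$, gives
$$\mathbb E\big|V-d^{-1/2}W\psi\big|\lesssim d^{-1/2}.$$
The variable $d^{-1/2}W\psi$ has mean $\delta_j$, and its variance is $O(1/d)$ by Lemma A.2. Hence $\mathbb E|V-\delta_j|\lesssim d^{-1/2}$.

We also have $\mathcal W_1(\mathcal N(0,V),\mathcal N(0,\delta_j))\le|V-\delta_j|^{1/2}$. With (A.1), this shows that the conditional law of $L_jf$ is at expected distance $O(d^{-1/4})$ from $\mathcal N(0,\delta_j)$.

Couple these two laws by quantiles, conditionally on $\mathcal F_j$, using a fresh uniform variable to split atoms. This yields $G_j\sim\mathcal N(0,\delta_j)$ with $\mathbb E|L_jf-G_j|\lesssim d^{-1/4}$. The variable $G_j$ is independent of $\mathcal F_j$ and the earlier auxiliary variables taken together. It is determined by $\mathcal F_{j+1}$ and its own auxiliary variable. So $\mathcal F_k,G_k,\dots,G_s$ are mutually independent, and we take $N=\sum_{j=k}^sG_j$. $\square$

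**Proof of Proposition 1.** Put $\varepsilon=(t+2)d^{-1/4}$, and consider the $(t+1)$-round process
$$\ell=h-P_kh+\Lambda_kx.$$
For any process $f$, Lemma A.2 and self-adjointness give
$$\langle f-P_kf,Wx\rangle=\sum_{i>k}\Big(\langle f,L_{i-1}x\rangle+\langle D_if,WD_ix\rangle+\langle L_if,x\rangle\Big).$$
The first terms sum to $\langle f,\Lambda_kx\rangle$. Since $h=-Wx$, it follows that
$$\langle f,\ell\rangle=-\sum_{i>k}\langle D_if,WD_ix\rangle-\langle\Lambda_{k+1}f,x\rangle. \tag{A.2}$$

Take $f=\operatorname{sign}(\ell)\mathbf 1_{\{|\ell|\ge\mu\}}$, and let $\alpha=\mathbb P(|\ell|\ge\mu)=\|f\|^2$. The left side of (A.2) is at least $\mu\alpha$. The sum on the right has absolute value at most $d^{-1/2}$.

For the last term, let $y=\operatorname{sign}\mathbb E[x\mid\mathcal F_{k+1}]$, so that $\mathbb P(x\ne y\mid\mathcal F_{k+1})=\pi_{k+1}$. The variable $\Lambda_{k+1}f$ is centered given $\mathcal F_{k+1}$. Lemma A.3 approximates it by a centered Gaussian $N$ that is independent of $\mathcal F_{k+1}$ and has variance at most $\alpha$. Hölder's inequality, applied conditionally on $\mathcal F_{k+1}$, yields
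$$|\langle\Lambda_{k+1}f,x\rangle|=|\mathbb E[(x-y)\Lambda_{k+1}f]|\lesssim\varepsilon+\mathbb E\big[|N|\mathbf 1_{\{x\ne y\}}\big]\le\varepsilon+(\mathbb EN^{10})^{1/10}J_{k+1}.$$
Thus $\mu\alpha\lesssim\varepsilon+\sqrt\alpha\,J_{k+1}$, and so $\alpha\lesssim J_{k+1}^2/\mu^2+\varepsilon/\mu$.

Finally, apply Lemma A.3 to $-x$. It gives $N_k\sim\mathcal N(0,v_{k-1})$, independent of $\mathcal F_k$, with $\mathbb E|\Lambda_kx+N_k|\lesssim\varepsilon$. Then $r_k=\ell-(\Lambda_kx+N_k)$. The tail bound follows from the bound on $\ell$ and Markov's inequality. $\square$

## Appendix B. Proofs of Main Results

**Proof of Theorem 1.** We choose the integer $A\ge16$ at the end. No implicit constant below depends on $A$. Suppose, for a contradiction, that
$$\mathbb P(\mathcal U)\le\theta^2,\qquad\text{where }\ \mathcal U=\{xh<-\sqrt\theta\}. \tag{B.1}$$
Outside $\mathcal U$, the inequality $yh>\sqrt\theta$ forces $x=y$, for any sign $y$.

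Since $(t+2)\theta^{1/4}\le1$, we have $(t+2)d^{-1/4}\le\theta^2$. Proposition 1 therefore gives
$$\mathbb P(|r_k|\ge\mu)\lesssim J_{k+1}^2/\mu^2+\theta^2/\mu. \tag{B.2}$$

**Analysis of the mean.** Let $m=\mathbb Ex$. Then $\mathbb Eh=-\sqrt d\,m$, and $\operatorname{Var}(h)\le9$ by Lemma A.2. If $\sqrt d\,|m|>30$, Chebyshev's inequality gives $\operatorname{sign}(m)h<-10$ with probability at least $1-9/400$. Also $x=\operatorname{sign}(m)$ with probability at least $1/2$. This contradicts (B.1). Hence $\sqrt d\,|m|\le30$, and
$$\mathbb Eh^2\lesssim1,\qquad v_{-1}=1-m^2\ge\tfrac12. \tag{B.3}$$

**Three auxiliary quantities.** Put $\bar v_k=v_k+\theta$ and $S(\mu)=\mathbb P(|h|\le\mu)$. Define
$$M=\max\Big\{1,\ \sup_{k\ge0}\frac{J_k}{\bar v_{k-1}}\Big\},\qquad Q=\sup_{\mu\ge\sqrt\theta}\frac{S(\mu)}{\mu^2},\qquad K=Q+M^2 .$$
These are finite because $\theta>0$. Our first aim is to show that $K\lesssim1$.

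Let $k\ge0$ and $\mu^2\ge\bar v_{k-1}$. The event $|N_k|\le\mu$ has probability at least $1/2$ and is independent of $h_k$. Therefore
$$\tfrac12\,\mathbb P(|h_k|\le\mu)\le S(3\mu)+\mathbb P(|r_k|\ge\mu).$$
Since $J_{k+1}\le M\bar v_k\le M\mu^2$, (B.2) gives
$$\mathbb P(|h_k|\le\mu)\lesssim K\mu^2\qquad\text{whenever }\mu^2\ge\bar v_{k-1}. \tag{B.4}$$

**Analysis of the reaction.** We claim that for every $k\ge0$,
$$J_k\lesssim K^{3/10}\,v_k^{7/10}\,\bar v_{k-1}^{3/10}+\theta. \tag{B.5}$$
Put $\gamma=\sqrt{\bar v_{k-1}}$ and $y=\operatorname{sign}(h_k)$. Partition the probability space into the $\mathcal F_k$-measurable events
$$\Omega_0=\{|h_k|\le3\gamma\},\qquad\Omega_i=\{3\cdot2^{i-1}\gamma<|h_k|\le3\cdot2^i\gamma\}\quad(i\ge1).$$
By (B.4), $\mathbb P(\Omega_i)\lesssim K4^i\gamma^2$. Let $q_i=\mathbb E[\pi_k\mathbf 1_{\Omega_i}]$. Then $q_i\le v_k$ by (1), and $q_i\le\mathbb P(\Omega_i\cap\{x\ne y\})$.

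Let $i\ge1$. On $\Omega_i\setminus\mathcal U$, the event $x\ne y$ requires $|N_k|\ge2^{i-1}\gamma$ or $|r_k|\ge2^{i-1}\gamma$. The first of these events is independent of $\Omega_i$, and has probability $O(16^{-i})$ by the fourth moment bound. By (B.2), the second has probability $O(M^24^{-i}\gamma^2+2^{-i}\theta^{3/2})$. Hence
$$q_i\lesssim\min\{v_k,\ K4^{-i}\gamma^2\}+e_i,\qquad e_i=2^{-i}\theta^{3/2}+\mathbb P(\Omega_i\cap\mathcal U).$$
This also holds for $i=0$, since $v_k\le\gamma^2$. Note that $\sum_ie_i\lesssim\theta^{3/2}$.

Now use Hölder's inequality and $\min\{a,b\}^{9/10}\le a^{7/10}b^{2/10}$:
$$J_k\le\sum_{i\ge0}\mathbb P(\Omega_i)^{1/10}q_i^{9/10}\lesssim\sum_{i\ge0}(K4^i\gamma^2)^{1/10}\,v_k^{7/10}\,(K4^{-i}\gamma^2)^{2/10}+\Big(\sum_{i\ge0}e_i\Big)^{9/10}.$$
The first series is geometric, and the last term is $O(\theta)$. This proves (B.5). In particular,
$$M\lesssim K^{3/10}. \tag{B.6}$$

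**Analysis of small fields.** Let $k\ge0$ and $\sigma=\sqrt{v_{k-1}}$, and suppose that $\sqrt\theta\le\mu\le\sigma$. Put
$$a=|h_k|/\sigma,\qquad\rho=\bar v_k+J_{k+1}^2/\mu^2.$$
By (B.2), $\mathbb P(|r_k|\ge\mu)\lesssim\rho$.

Let $y^*=\operatorname{sign}\mathbb E[x\mid\mathcal F_k]$. The event $|h_k|+y^*N_k\le-2\sigma$ has probability $\mathbb E\,\Phi(-a-2)$. If it occurs and $|r_k|<\mu$, then $y^*h<-\sqrt\theta$. In that case either $\mathcal U$ occurs or $x\ne y^*$. Since $\mathbb P(x\ne y^*)=\mathbb E\pi_k\le v_k$, we obtain
$$\mathbb E\,\Phi(-a-2)\lesssim\rho. \tag{B.7}$$

Bounding the Gaussian density on an interval gives
$$\mathbb P\big(|h_k+N_k|\le4\mu\mid\mathcal F_k\big)\lesssim\frac\mu\sigma\,e^{-(a-4)_+^2/2}\lesssim\frac\mu\sigma\,\Phi(-a-2)^{9/10}e^{-a^2/40}.$$
The second inequality holds because the logarithm of the ratio of its two sides is $-a^2/40+O(a+1)$. Moreover, $\bar v_{k-1}\le2\sigma^2$, so (B.4) yields
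$$\mathbb Ee^{-a^2/4}\le\sum_{j\ge1}e^{-(j-1)^2/4}\,\mathbb P(|h_k|\le2j\sigma)\lesssim K\sigma^2.$$
By Hölder's inequality and (B.7),
$$\mathbb P(|h_k+N_k|\le4\mu)\lesssim\frac\mu\sigma\,\rho^{9/10}(K\sigma^2)^{1/10}\le\rho^{9/10}(K\mu^2)^{1/10}.$$
Adding the probability that $|r_k|\ge\mu$, we conclude that
$$S(3\mu)\lesssim\rho^{9/10}(K\mu^2)^{1/10}+\rho. \tag{B.8}$$

**Combining the two estimates.** Let $\mu\ge\sqrt\theta$. If $\mu^2>v_{-1}$, then $S(\mu)\le2\mu^2$ by (B.3). Otherwise, since $v_t=0$, there is $k\ge0$ with $v_k<\mu^2\le v_{k-1}$. For this $k$ we have $\bar v_k\le2\mu^2$ and $J_{k+1}\le2M\mu^2$, so $\rho\lesssim M^2\mu^2$. Now (B.8) and (B.6) give
$$K=Q+M^2\lesssim M^{9/5}K^{1/10}+M^2\lesssim K^{16/25}.$$
As $K$ is finite, it follows that $K\lesssim1$. From now on, $K$ and $M$ are absorbed into the implicit constants.

It remains to prove by induction that
$$v_k\ge v_{k-1}/A\qquad(0\le k\le t). \tag{B.9}$$
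Together with (B.3), this contradicts $v_t=0$.

**Analysis of the first level.** Apply (B.7) with $k=0$ and $\mu=\sigma=\sqrt{v_{-1}}$. By (B.3), $\mathbb Ea^2\lesssim1$, so the left side of (B.7) is at least a positive absolute constant. Since $J_1\lesssim\bar v_0\le2$, we have $\rho\lesssim v_0+\theta$. Thus $v_0+\theta\gtrsim1$. Because $\theta\le A^{-2}$, this gives $v_0\ge1/A\ge v_{-1}/A$ when $A$ is large.

**Analysis of the later levels.** Let $1\le k\le t$, and suppose that (B.9) holds below $k$ but fails at $k$. Put $v=v_{k-1}$ and $\mu=\sqrt v$. Then
$$v\ge A^{-k}/2\ge A\theta,\qquad v_{k-2}\le Av,\qquad\bar v_k\le2v/A .$$

For an upper bound on $S(3\mu)$, apply (B.8) at level $k$. We have $J_{k+1}\lesssim\bar v_k$, and therefore $\rho\lesssim v/A$. Hence
$$S(3\mu)\lesssim A^{-9/10}v. \tag{B.10}$$

For a lower bound, we use the decomposition at level $k-1$. By (B.5), $J_k\lesssim A^{-7/10}v$, so (B.2) gives
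$$\mathbb P(|r_{k-1}|\ge\mu)\lesssim A^{-7/5}v+\theta\lesssim v/A. \tag{B.11}$$
Put
$$\tau=\sqrt{v_{k-2}},\qquad\lambda=\mu/\tau,\qquad y=\operatorname{sign}(h_{k-1}),\qquad b=|h_{k-1}|/\tau,\qquad Z=yN_{k-1}/\tau .$$
Then $A^{-1/2}\le\lambda\le1$, the variable $Z$ is standard normal and independent of $b$, and
$$yh=\tau(b+Z)+yr_{k-1}.$$
If $b+Z>2\lambda$ and $|r_{k-1}|<\mu$, then $yh>\sqrt\theta$, so $x=y$ outside $\mathcal U$. On the other hand, $y$ is $\mathcal F_{k-1}$-measurable, so $\mathbb P(x\ne y)\ge\mathbb E\pi_{k-1}\ge v/4$. By (B.1) and (B.11), for large $A$,
$$\mathbb P(b+Z\le2\lambda)\ge v/8.$$

The function $\Phi$ is log-concave and $b\ge0$. Hence, for an absolute $c_1>0$,
$$\frac{\Phi(-b-2\lambda)}{\Phi(-b+2\lambda)}\le\frac{\Phi(-b-2\lambda)}{\Phi(-b)}\le\frac{\Phi(-2\lambda)}{\Phi(0)}\le1-c_1\lambda.$$
It follows that $\mathbb P(|b+Z|\le2\lambda)\ge c_1\lambda v/8$. On this event, $|r_{k-1}|<\mu$ implies $|h|\le3\mu$. Using (B.11) once more,
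$$S(3\mu)\ge\frac{c_1}8A^{-1/2}v-O(v/A).$$
This contradicts (B.10) when $A$ is a sufficiently large absolute constant. So (B.9) holds, and the theorem follows. $\square$

**Proof of Theorem 2.** Let $H$ be the ball of radius $T+2$ in the $d$-regular tree. Then $|H|\le d^{T+3}\le n^{1/10}$. Take $s=\lfloor\sqrt n\rfloor$ copies of $H$, and connect them in a chain by edges between distinct leaves. Attach a path at another leaf to bring the number of vertices to $n$. The result is a tree of maximum degree $d$.

Reserve a separate block of $s$ identifiers for each copy, and fix the shared random bits. Consider one copy. Give each of its vertices, independently, a uniform identifier from the block, private random bits, and a uniform real number. Each vertex of degree $d$ orders its ports by the real numbers of its neighbors. All the data drawn at a vertex can be encoded in one uniform label.

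Extend the algorithm by letting it output $1$ on any view with a repeated identifier. It then defines a $(T+1)$-round cut of the $d$-regular tree, where the extra round determines the ports. The outputs at the root of the copy and at its neighbors depend only on the labels in that copy, and have the same law as on the infinite tree. By Theorem 1, with probability greater than $\theta^2$ the root has more than $d/2+\sqrt{\theta d}/2$ neighbors of its own color.

Two identifiers in the copy coincide with probability at most $|H|^2/(2s)\le n^{-3/10}$. The hypotheses give $n\ge\theta^{-270}$ and $\theta\le16^{-3}$. So, conditionally on the identifiers being distinct, the root still violates the bound with probability at least
$$\theta^2-n^{-3/10}\ge n^{-1/135}-n^{-3/10}\ge n^{-1/100}.$$

Use this conditional distribution independently in all copies, and assign the remaining identifiers and ports arbitrarily. The probability that no root violates the bound is at most $\exp(-sn^{-1/100})\le\exp(-n^{1/3})$. This holds for every value of the shared bits, and the distribution of identifiers and ports does not depend on those bits. By averaging, some fixed choice of identifiers and ports satisfies the same bound. $\square$

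**Proof of Corollary 1.** Apply Theorem 2 with $d=A^{9(T+3)}$. Its hypotheses hold, and $d\le\Delta$, whenever
$$9(T+3)\log A\le\log\Delta\qquad\text{and}\qquad90(T+3)^2\log A\le\log n .$$
The vertex supplied by the theorem is unhappy. So no $T\ge0$ satisfying both inequalities suffices. $\square$

**Proof of Corollary 2.** Apply Theorem 2 with $d=\Delta$. It rules out every $T\ge0$ with
$$A^{9(T+3)}\le\Delta,\qquad\Delta^{10(T+3)}\le n,\qquad A^{-(T+3)/2}\ge2\kappa .$$
For a small absolute $c$, all three follow from $T+3\le c\min\{\log(1/\kappa),\log\Delta,\log_\Delta n\}$. $\square$
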